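\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dlog}{\mathop{d\log}}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Deformations of log symplectic structures with crossings]{Deformations of log symplectic structures with normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the smooth Poisson structures near a compact log symplectic manifold with simple normal crossings are parameterized, up to small diffeomorphisms, by the second log cohomology group if and only if no stratum of codimension two is smoothable.
\end{abstract}

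\maketitle

\section{Introduction}

A Poisson structure on a manifold $M$ of dimension $2n$ is a bivector $\pi$ with $[\pi,\pi]=0$. It is symplectic wherever its \emph{Pfaffian} $P(\pi):=\wedge^n\pi$, a section of $L:=\wedge^{2n}TM$, is nonzero. We call $\pi$ \emph{log symplectic} if around every point there are coordinates and a frame $\nu$ of $L$ in which
\begin{equation}\label{nc}
P(\pi)=x_1\cdots x_k\,\nu,\qquad k\geq0 .
\end{equation}
The zero set $Z$ of $P(\pi)$ is the \emph{singular locus}, and the local hypersurfaces $\{x_i=0\}$, $i\le k$, are its \emph{branches}. We say that $Z$ is \emph{simple} if it is a union of embedded hypersurfaces meeting transversally. Our manifolds are real and have no boundary; they need not be orientable.

The case of a smooth singular locus ($k\le1$) goes back to \cite{NT,Radko,GMP}. Its deformations were described by M\u{a}rcu\c{t} and Osorno Torres \cite{MOT}: for compact $M$, the Poisson structures near $\pi$ are parameterized by the cohomology group $H^2_Z(M)$ of forms with logarithmic poles on $Z$. Their proof has two steps: the singular locus persists by transversality, and then Moser's argument applies. Crossings appear as soon as one takes products, and were studied in \cite{GLPR,Lanius,MS}. Moser's argument still works \cite{MS}, but the first step breaks down, since a generic perturbation of (\ref{nc}) destroys the crossings. Indeed, Lanius \cite{Lanius} found that the Poisson cohomology can be larger than $H^\bullet_Z(M)$.

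The closest earlier results are holomorphic. Ran \cite{Ran} proved unobstructedness under a general position hypothesis, and Matviichuk, Pym and Schedler \cite{MPS} described the \emph{formal} deformation space in terms of what they call smoothable strata. In the smooth category there are stability theorems for symplectic leaves and for singular points \cite{CF,DW}. To our knowledge, beyond dimension two there has been no description of the smooth Poisson structures near one whose singular locus has crossings.

\vspace{0.2cm}

In this paper we determine exactly when the description of \cite{MOT} remains valid. We allow any dimension and any number of branches.

The pairs consisting of a point of $M$ and two distinct branches through it form a manifold immersed in $M$. We call its connected components the \emph{strata}. They are embedded if $Z$ is simple. A \emph{triple point} of a stratum is a point lying on a third branch. Let $\omega:=\pi^{-1}$, and write a stratum locally as $S=\{x_1=x_2=0\}$. Consider the residues $\theta_i:=\iota_{x_i\p_i}\omega$ along the branches, and the biresidues $c_{ij}:=\theta_i(x_j\p_j)$, which are constant on $\{x_i=x_j=0\}$. If $c:=c_{12}\neq0$, the following equation for a section $g\nu$ of $L|_S$ does not depend on any choices:
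\begin{equation}\label{flat}
dg=g\,\alpha,\qquad \alpha:=\sum_{i=1}^k\dlog x_i+\frac{\theta_2-\theta_1}{c}.
\end{equation}
We call $S$ \emph{smoothable} if $c\neq0$ and (\ref{flat}) has a nonzero smooth solution on $S$ that vanishes at the triple points. This is the real counterpart of the notion in \cite{MPS}. It is a condition on the periods of $\omega$: the \emph{exponents}
\begin{equation}\label{exponents}
m_j:=\frac{c_{12}+c_{2j}+c_{j1}}{c_{12}},\qquad 3\le j\le k,
\end{equation}
must be positive integers, and the local solutions must have no monodromy.

For each smoothable $S$, fix a chart (\ref{nc}) with $k=2$ and a closed ball $B_S$ centered on $S$, such that the doubled ball $2B_S$ lies in the chart. We say that a Poisson structure $\pi'$ \emph{smooths} $S$ if $P(\pi')$ is transverse to the zero section on $B_S$. The model is the passage from $x_1x_2$ to $x_1x_2+t$.

\begin{theorem}\label{main}
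Let $(M,\pi,Z)$ be a compact log symplectic manifold. Let $\mu_1,\dots,\mu_l$ be closed log two-forms representing a basis of $H^2_Z(M)$, and put $\pi_\epsilon:=(\omega+\sum_i\epsilon_i\mu_i)^{-1}$ for $\epsilon\in\R^l$. Then:
\begin{enumerate}[(a)]
\item for small $\epsilon$, the bivector $\pi_\epsilon$ is log symplectic with singular locus $Z$;
\item there is an integer $r$ such that, for every $C^1$-neighborhood $\mathcal D$ of $\id_M$ in $\mathrm{Diff}(M)$, every Poisson structure sufficiently $C^r$-close to $\pi$ either smooths a smoothable stratum, or equals $\varphi_*\pi_\epsilon$ with $\varphi\in\mathcal D$ and $\epsilon$ small;
\item if $\mathcal D$ is small enough, then $\varphi_*\pi_\epsilon=\pi_{\epsilon'}$ with $\varphi\in\mathcal D$ implies $\epsilon=\epsilon'$;
\item for every embedded smoothable stratum $S$ there is a smooth path of Poisson structures $\pi^t$, with $\pi^0=\pi$, such that $\pi^t$ smooths $S$ for all small $t\neq0$.
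\end{enumerate}
\end{theorem}

\begin{corollary}\label{iff}
If $Z$ is simple, the following are equivalent:
\begin{enumerate}[i.]
\item no stratum is smoothable;
\item for every $\mathcal D$, all Poisson structures in some $C^\infty$-neighborhood of $\pi$ have the form $\varphi_*\pi_\epsilon$ with $\varphi\in\mathcal D$;
\item the natural map $H^2_Z(M)\to H^2_\pi(M)$ to Poisson cohomology is an isomorphism.
\end{enumerate}
\end{corollary}

Two strengthenings suggest themselves. One could hope that $r$ depends only on the dimension. One could also hope, in view of \cite{MPS}, that all nearby Poisson structures, including those that smooth a stratum, fit into a family parameterized by a subset of $H^2_\pi(M)$. Both statements are false.

\begin{theorem}\label{sharp}
\begin{enumerate}[(a)]
\item For every $r$ there is a log symplectic structure on $S^2\times T^2$, with simple singular locus and no smoothable strata, that is a $C^r$-limit of Poisson structures not isomorphic to any $\pi_\epsilon$.
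\item There is a compact log symplectic four-manifold $(M,\pi)$, with simple singular locus, such that no smooth family of bivectors with $\dim H^2_\pi(M)$ parameters contains, up to diffeomorphism, all Poisson structures in a $C^\infty$-neighborhood of $\pi$.
\end{enumerate}
\end{theorem}

We do not classify the Poisson structures that smooth a stratum, and we do not determine the least $r$ for a given $\pi$. For smooth $Z$, parts (a)--(c) of Theorem \ref{main} are the theorem of \cite{MOT}, except that it is stated there with $r=1$. Example \ref{C1} shows that $r=1$ is not enough even in that case. Our proof does not rely on that statement.

\vspace{0.2cm}

The paper is organized as follows. Section 2 sets up log forms and the linear equation satisfied by the Pfaffian along a stratum. In section 3 we compute $H^2_\pi(M)$. Section 4 contains the main step, the stability of the singular locus. We prove it by a Nash--Moser iteration, a method used in Poisson geometry since \cite{Conn}. In section 5 we prove Theorem \ref{main}, and in section 6 we give examples and prove Theorem \ref{sharp}. The appendix contains the proof of Lemma \ref{estimate}.

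\section{The language of log geometry}

From now on $(M,\pi,Z)$ is compact and $F_0:=P(\pi)$. An \emph{adapted chart} is a cube $[-1,1]^{2n}$ on which (\ref{nc}) holds. Our conventions are $\pi^\sharp a=\pi(a,\cdot)$ and $\iota_{\pi^\sharp a}\omega=a$, and $\dlog f$ means $df/f$.

\subsection{Log cohomology}\label{logcoh}
The vector fields tangent to all branches are the sections of a vector bundle $T_ZM$. It has the local frame $e_i=x_i\p_i$ for $i\le k$ and $e_i=\p_i$ for $i>k$. For $i\le k$, the restriction of $e_i$ to $\{x_i=0\}$ does not depend on the chart. Sections of $\wedge^\bullet T_ZM$ and of $\wedge^\bullet T^*_ZM$ are called \emph{log} multi-vector fields and \emph{log} forms. The latter form a complex, with cohomology $H^\bullet_Z(M)$.

Filter this complex by the number of polar factors $\dlog x_i$. Taking residues identifies the $j$-th graded piece with the de Rham complex, shifted by $j$, of the compact manifold of $j$-fold intersections of branches. The coefficients are in a rank-one local system, which is trivial for $j\le1$. Hence $H_Z^\bullet(M)$ is finite dimensional (see \cite{GLPR,MS}). If $Z$ is simple, with components $Z_i$, then
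\begin{equation}\label{betti}
\dim H^2_Z(M)\le b_2(M)+\textstyle\sum_i b_1(Z_i)+\#\{\text{strata}\}.
\end{equation}

In an adapted chart, a closed log one-form equals $\sum_j a_j\dlog x_j+df$, with constant residues $a_j$ and smooth $f$. Patching the flat connections of adapted charts by a partition of unity gives a connection on $M$ for which all branches are totally geodesic. We denote its exponential map by $\exp$.

\subsubsection*{Remark on the norms}
We write $\|\cdot\|_r$ for the $C^r$-norm of an ordinary tensor, and $\|\cdot\|_r^{\log}$ for that of a log tensor in the frames $e_i$. If $f$ vanishes on $\{x_i=0\}$, then $\|f/x_i\|_r\le C\|f\|_{r+1}$. Therefore $\|\cdot\|_r^{\log}\le C\|\cdot\|_{r+p}$ on log $p$-vector fields. For $F\in\Gamma(L)$, we denote by $|F|_r$ the $C^r$-norm of the restriction of $F$ to the branches. Thus $|F|_0=0$ means that $F$ vanishes on $Z$.

\subsection{The Pfaffian}
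For a bivector $w$ and $F\in\Gamma(L)$, define $D_wF\in\Gamma(TM\otimes L)$ by $\langle dh,D_wF\rangle=\Lie_{w^\sharp dh}F$. Locally,
\begin{equation}\label{D}
D_w(f\nu)=(fY_w-w^\sharp df)\otimes\nu,\qquad\text{where }D_w\nu=Y_w\otimes\nu .
\end{equation}
For the coordinate frame, $Y_w=-\sum_{i,j}(\p_jw^{ij})\p_i$. So $D$ is bilinear and of order one in each argument, and $Y_w$ is log if $w$ is. The expression $\Lie_{w^\sharp dh}P(w)=n\,(\wedge^{n-1}w)\wedge\Lie_{w^\sharp dh}w$ is linear in $[w,w]$. In particular,
\begin{equation}\label{modular}
D_wP(w)=0\qquad\text{if $w$ is Poisson.}
\end{equation}
For any function $u$, formula (\ref{D}) gives
\begin{equation}\label{branch}
D_w(uF_0)=-u\,\Big(\prod_{j\le k,\ j\neq i}x_j\Big)\,w^\sharp dx_i\otimes\nu\qquad\text{on }\{x_i=0\}.
\end{equation}
Hence $w$ is log if and only if $D_wF_0$ vanishes on $Z$. In particular $\pi$ is log. It is nondegenerate on $T_Z^*M$ by (\ref{nc}), so $\omega$ is a closed nondegenerate log form. This proves Theorem \ref{main}(a). Also, $Y_\pi=\pi^\sharp\lambda$, where $\lambda:=\sum_{i\le k}\dlog x_i$.

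\begin{lemma}\label{division}
There are linear operators assigning to $F\in\Gamma(L)$ a function $u$, a vector field $\xi$ and a section $R$ of $L$ such that
\[F=uF_0+\Lie_\xi F_0+R .\]
For $F=F_0$ we have $u=1$, and for all $r$,
\[\|u\|_r\le C_r\|F\|_{r+2n},\qquad\|\xi\|_r\le C_r|F|_{r+2n-1},\qquad\|R\|_r\le C_r\max_S\|F|_S\|_r .\]
In particular, $\widetilde F:=F-uF_0$ satisfies $\|\widetilde F\|_r\le C_r|F|_{r+2n}$.
\end{lemma}

\begin{proof}
In an adapted chart write $F=f\nu$, and let $\rho_i$ be the operator that sets $x_i=0$. Expand $f=\prod_{i\le k}\big((1-\rho_i)+\rho_i\big)f$. The term $\prod_i(1-\rho_i)f$ is divisible by $x_1\cdots x_k$. The term $\rho_i\prod_{j\neq i}(1-\rho_j)f$ has the form $\xi_i\prod_{j\ne i}x_j$. The remaining terms depend only on the restrictions of $F$ to the strata.

For a cut-off function $\chi$ and $\xi=\chi\sum_i\xi_i\p_i$, we have
\[\chi\sum_i\xi_i\prod_{j\neq i}x_j\,\nu=\Lie_\xi F_0-x_1\cdots x_k\,\Lie_\xi\nu ,\]
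and the last term is a multiple of $F_0$. Now sum over a partition of unity. The estimates hold because each division by a coordinate costs one derivative.
\end{proof}

\subsection{The equation on a stratum}
Let $S=\{x_1=x_2=0\}$ be a stratum, and let $\sigma$ be a log bivector. By (\ref{D}), the restriction of $D_\sigma F$ to $S$ is tangent to $S$ and depends only on $g=F|_S$. We denote it by $D^S_\sigma g$. It is a log vector field on $S$ with values in $L$, obtained from (\ref{D}) by discarding the components along $e_1$ and $e_2$. Let $\sigma_S$ be the log bivector on $S$ obtained from $\sigma$ in the same way.

Suppose that $c\neq0$. Since $\theta_1(e_2)=c=-\theta_2(e_1)$, the form $\alpha$ in (\ref{flat}) annihilates $e_1$ and $e_2$. It is therefore a log one-form on $S$, and it is closed because the residues of $\omega$ are closed. Its own residues are the exponents (\ref{exponents}). The span of $\theta_1,\theta_2$ is complementary to the annihilator of $e_1,e_2$, and $\pi^\sharp\theta_i=e_i$. It follows that $\pi_S$ is nondegenerate and that
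\begin{equation}\label{DS}
D^S_\pi g=-\pi_S^\sharp(dg-g\alpha).
\end{equation}
In a chart on $S$ we have $\alpha=\sum_j m_j\dlog x_j+df$. So on each orthant the solutions of (\ref{flat}) are the multiples of $e^f\prod_j|x_j|^{m_j}$. This explains the criterion given in the Introduction. If $S$ is smoothable, the smooth solutions form a line $\R g_S$, and $g_S$ vanishes only at the triple points.

We need a quantitative version of these remarks that is uniform in $\sigma$. It is proved in the appendix.

\begin{lemma}\label{estimate}
There are $r_0$ and $C$ such that, for every log bivector $\sigma$ with $\|\sigma-\pi\|_{r_0+3}$ small enough, every stratum $S$ and every $g\in\Gamma(L|_S)$,
\[\|g\|_0\le C\Big(\|D^S_\sigma g\|_{r_0+1}+\max_{\text{triple points}}|g|+\min_{S\cap2B_S}|g|\Big).\]
The last term is omitted if $S$ is not smoothable.
\end{lemma}

\section{The second Poisson cohomology}

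Recall that $H^\bullet_\pi(M)$ is the cohomology of $[\pi,\cdot]$ acting on multi-vector fields. The map $\pi^\sharp$ identifies the complex of log forms with the subcomplex of log multi-vector fields. For a bivector $w$, let $\dot F_w:=n\,(\wedge^{n-1}\pi)\wedge w$ be the corresponding variation of the Pfaffian. For the next result, compare \cite{Lanius}, which treats a special class of structures in all degrees, and \cite{MPS} for the holomorphic case.

\begin{proposition}\label{cohomology}
Restricting $\dot F_w$ to the strata gives an exact sequence
\[0\longrightarrow H^2_Z(M)\longrightarrow H^2_\pi(M)\longrightarrow\bigoplus_{S\ \mathrm{smoothable}}\R g_S .\]
The last map is onto if the smoothable strata are embedded.
\end{proposition}

\begin{proof}
Let $w$ be a cocycle. Linearizing (\ref{modular}) gives
\[D_\pi\dot F_w+D_wF_0=0 .\]
Since $F_0$ vanishes to second order on a stratum $S$, we get $D^S_\pi(\dot F_w|_S)=0$. At a triple point $\pi$ has rank at most $2n-4$, so $\dot F_w$ vanishes there. By Lemma \ref{estimate} and (\ref{DS}), $\dot F_w|_S$ is zero if $S$ is not smoothable, and is a multiple of $g_S$ otherwise. It is zero if $w$ is log, and also if $w=\Lie_X\pi$, for then $\dot F_w=\Lie_XF_0$. So the sequence is a well-defined complex.

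If $\Lie_X\pi$ is log, then $\Lie_XF_0$ vanishes on $Z$, so $X$ is log. This proves exactness on the left. Suppose next that $\dot F_w$ vanishes on all strata. Lemma \ref{division} gives $\dot F_w=uF_0+\Lie_\xi F_0$. After subtracting $\Lie_\xi\pi$ from $w$, we may assume that $\dot F_w=uF_0$. Then $D_wF_0=-D_\pi(uF_0)$ vanishes on $Z$, so $w$ is log.

Finally, the path constructed for $S$ in the proof of Theorem \ref{main}(d) has as its derivative a cocycle that maps to $g_S$; see (\ref{variation}).
\end{proof}

\section{Stability of the singular locus}

We look for a diffeomorphism after which the Pfaffian $F$ of a given Poisson structure vanishes on $Z$. By Lemma \ref{division}, the obstruction to first order is the restriction of $F$ to the strata. The main point is that the Jacobi identity makes this obstruction quadratically small.

\begin{lemma}\label{newton}
There are $\ell\ge4n$ and $\delta>0$ such that to every Poisson structure $w$ with $\|w-\pi\|_\ell\le\delta$ one can assign a vector field $X(w)$ with the following properties, where $F=P(w)$.
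\begin{enumerate}[i.]
\item $\|X(w)\|_0\le C|F|_{2n}$, and $\|X(w)\|_r\le C_r(1+\|w\|_{r+2n})$ for all $r$.
\item If $F$ has a non-transverse zero in $2B_S$ for every smoothable $S$, then
\[|F+\Lie_{X(w)}F|_0\le C|F|_\ell^2 .\]
\item If $F$ vanishes on $Z$, then $w$ is log.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=r_0+3+4n$, and write $F=uF_0+\widetilde F$ as in Lemma \ref{division}. For small $\delta$ we have $u\ge1/2$. Define $X(w):=-\xi/u$. Then (i) follows from Lemma \ref{division} and the usual tame estimates for products and quotients.

\smallskip
\textit{Step 1. The bivector $w$ is almost log.}
By (\ref{modular}), $D_w(uF_0)=-D_w\widetilde F$. Restrict this to $\{x_i=0\}$, use (\ref{branch}), and divide by $u\prod_{j\ne i}x_j$. We obtain
\[\big\|(w^\sharp dx_i)|_{x_i=0}\big\|_{r_0+3}\le C\|\widetilde F\|_{r_0+3+2n}\le C|F|_\ell .\]
In an adapted chart, put $\rho_a=0$ for $a>k$. The bivector with components $(1-\rho_a)(1-\rho_b)w^{ab}$ is log, and it differs from $w$ by terms that involve only the restrictions just estimated. Using a partition of unity, we get
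\[w=\sigma+\zeta,\qquad\sigma\text{ log},\qquad\|\zeta\|_{r_0+3}\le C|F|_\ell .\]
This proves (iii). Since $|F|_\ell=|F-F_0|_\ell\le C\delta$, Lemma \ref{estimate} applies to $\sigma$ if $\delta$ is small.

\smallskip
\textit{Step 2. The restriction $g=F|_S$ satisfies $\|g\|_0\le C|F|_\ell^2$.}
We bound the three terms in Lemma \ref{estimate}. The section $uF_0$ vanishes to second order on $S$. Hence $g=\widetilde F|_S$ and $D_w\widetilde F=0$ on $S$. Thus $D^S_\sigma g=-(D_\zeta\widetilde F)|_S$, and
\[\|D^S_\sigma g\|_{r_0+1}\le C\|\zeta\|_{r_0+2}\|\widetilde F\|_{r_0+2}\le C|F|_\ell^2 .\]

At a triple point the log bivector $\sigma$ has rank at most $2n-4$, so $\wedge^{n-1}\sigma=0$. Therefore $F=\wedge^n(\sigma+\zeta)$ is bounded there by $C\|\zeta\|_0^2$.

Finally, let $S$ be smoothable and write $F=f\nu$ on $2B_S$. Let $p'\in2B_S$ be a point where $f$ and $df$ vanish, and let $p\in S\cap2B_S$ be obtained from $p'$ by setting $x_1=x_2=0$. The Hessian of $f$ in $(x_1,x_2)$ is close to that of $x_1x_2$. So $|p-p'|\le C|df(p)|\le C\|\widetilde F\|_1$, and Taylor's formula at $p'$ gives $|f(p)|\le C\|\widetilde F\|_1^2\le C|F|^2_\ell$.

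\smallskip
\textit{Step 3. Proof of (ii).}
Write $X=X(w)$. Modulo multiples of $F_0$, we have $\Lie_X(uF_0)\equiv\Lie_{uX}F_0=-\Lie_\xi F_0$. Hence $F+\Lie_XF=R+\Lie_X\widetilde F$ on $Z$. By Step 2, $\|R\|_0\le C|F|_\ell^2$. Also $\|\Lie_X\widetilde F\|_0\le C\|X\|_1\|\widetilde F\|_1\le C|F|_\ell^2$.
\end{proof}

The correction $X(w)$ loses derivatives, so we combine it with smoothing. We use the following standard facts (see \cite[Part II]{Hamilton}). The norms $\|\cdot\|_r$ and $|\cdot|_r$ satisfy the interpolation inequalities $\|\cdot\|_s\le C\|\cdot\|_0^{1-s/r}\|\cdot\|_r^{s/r}$ for $s\le r$. There are smoothing operators $\Lambda_t$, $t\ge1$, with
\[\|\Lambda_tX\|_{r+s}\le Ct^s\|X\|_r,\qquad\|X-\Lambda_tX\|_r\le Ct^{-s}\|X\|_{r+s}\qquad(r,s\geq0).\]
The time-one flow $\varphi$ of a vector field with $\|X\|_1\le1$ satisfies, for any tensor $w$,
\begin{align}
\|\varphi^*w\|_r&\le C_r\big(\|w\|_r+\|w\|_1\|X\|_{r+1}\big),\label{f1}\\
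\|\varphi^*w-w\|_s&\le C_s\|X\|_{s+1}\|w\|_{s+1}\qquad\text{if }\|X\|_{s+1}\le1,\label{f2}\\
\|\varphi^*w-w-\Lie_Xw\|_0&\le C\|X\|_2^2\|w\|_2 .\label{f3}
\end{align}

\begin{proposition}\label{stability}
For every $s\ge\ell$ there is an $r$ with the following property. Let $\eta>0$, and let $\pi'$ be a Poisson structure sufficiently $C^r$-close to $\pi$ that smooths no smoothable stratum. Then there is a diffeomorphism $\psi$, within $\eta$ of $\id_M$ in the $C^1$-topology, such that $\psi^*\pi'$ is log and $\|\psi^*\pi'-\pi\|_s\le\eta$.
\end{proposition}

\begin{proof}
We may assume that $\eta\le\delta$. Put
\[N=4n+4,\qquad r=2n+(N+10)(s+2),\qquad t_j=t_0^{(3/2)^j},\]
where $t_0$ is large. The constants $C$ below do not depend on $j$ or $t_0$. Starting from $w_0=\pi'$, define
\[X_j=\Lambda_{t_j}X(w_j),\qquad w_{j+1}=\varphi_j^*w_j,\qquad F_j=P(w_j),\]
where $\varphi_j$ is the time-one flow of $X_j$.

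\smallskip
\textit{Step 1. The iteration.}
We prove by induction that
\begin{equation}\label{induction}
\|w_j-\pi\|_s\le\eta,\qquad1+\|w_j\|_r\le t_j^N,\qquad|F_j|_0\le t_j^{-10}.
\end{equation}
Once $t_0$ is fixed, this holds for $j=0$, even with $\eta/2$ in place of $\eta$, if $\pi'$ is $C^r$-close enough to $\pi$.

Assume (\ref{induction}) up to $j$. We have $\|F_j\|_r\le Ct_j^N$, so interpolation gives $|F_j|_\ell\le Ct_j^{-9}$ and $\|w_j\|_{s+1}\le Ct_j$. By Lemma \ref{newton}(i),
\[\|X(w_j)\|_0\le Ct_j^{-9},\qquad\|X(w_j)\|_{r-2n}\le Ct_j^N .\]
By interpolation and the choice of $r$, it follows that
\begin{equation}\label{small}
\|X_j\|_{s+2}\le Ct_j^{-8},\qquad\|X_j-X(w_j)\|_1\le Ct_j^{-16}.
\end{equation}

Now (\ref{f2}) gives $\|w_{j+1}-w_j\|_s\le Ct_j^{-7}$. Summing these bounds yields the first inequality of (\ref{induction}) for $j+1$, if $t_0$ is large.

For every $r'\geq2n$ we have $\|X_j\|_{r'+1}\le C_{r'}t_j^{2n+1}(1+\|w_j\|_{r'})$. So by (\ref{f1}),
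\begin{equation}\label{high}
1+\|w_{j+1}\|_{r'}\le C_{r'}\,t_j^{2n+1}\big(1+\|w_j\|_{r'}\big).
\end{equation}
Taking $r'=r$ gives the second inequality, because $N/2>2n+1$.

By assumption, $P(\pi')$ has a non-transverse zero in each ball $B_S$. By (\ref{small}), $\varphi_0\circ\dots\circ\varphi_{j-1}$ is uniformly close to the identity, so $F_j$ has such a zero in $2B_S$. Lemma \ref{newton}(ii), together with (\ref{f3}) and (\ref{small}), gives
\[|F_{j+1}|_0\le C\big(|F_j|_\ell^2+\|X_j-X(w_j)\|_1+\|X_j\|_2^2\big)\le Ct_j^{-16}\le t_{j+1}^{-10}.\]
This completes the induction.

\smallskip
\textit{Step 2. Convergence.}
For each $r'\ge2n$, inequality (\ref{high}) shows that $t_j^{-N}(1+\|w_j\|_{r'})$ is eventually decreasing, hence bounded. So every norm of $X_j$ is $O(t_j^N)$. Interpolating with $\|X_j\|_0=O(t_j^{-9})$, we see that every norm of $X_j$ is $O(t_j^{-8})$, and is therefore summable in $j$. Consequently $\varphi_0\circ\dots\circ\varphi_j$ converges in the $C^\infty$-topology to a diffeomorphism $\psi$. By (\ref{small}), $\psi$ is $C^1$-close to $\id_M$ when $t_0$ is large. The Poisson structure $\psi^*\pi'=\lim w_j$ satisfies $\|\psi^*\pi'-\pi\|_s\le\eta$, and its Pfaffian vanishes on $Z$. By Lemma \ref{newton}(iii), it is log.
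\end{proof}

\section{Proof of Theorem \ref{main}}

With Proposition \ref{stability} in hand, parts (b) and (c) follow along the lines of \cite{MOT}. Write $\omega_\epsilon=\omega+\sum_i\epsilon_i\mu_i$.

\begin{proof}[Proof of part (b)]
The map $(\epsilon,\gamma)\mapsto\sum_i\epsilon_i\mu_i+d\gamma$, where $\gamma$ is a log one-form, is a continuous surjection onto the Fr\'echet space of closed log two-forms. By the open mapping theorem, there are $s_0\ge1$ and $C$ such that every closed log two-form $\omega'$ can be written as
\[\omega'=\omega_\epsilon+d\gamma,\qquad|\epsilon|+\|\gamma\|_1^{\log}\le C\|\omega'-\omega\|^{\log}_{s_0}.\]
Let $r$ be given by Proposition \ref{stability} for $s=\max(\ell,s_0+2)$. Let $\pi'$ and $\psi$ be as in that proposition, with $\eta$ small. Then $\omega':=(\psi^*\pi')^{-1}$ is a closed log form with $\|\omega'-\omega\|_{s_0}^{\log}\le C\eta$. Decompose it as above.

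The forms $\omega^\tau:=(1-\tau)\omega_\epsilon+\tau\omega'$, $\tau\in[0,1]$, are close to $\omega$ in the norm $\|\cdot\|_1^{\log}$, so they are nondegenerate. The equation $\iota_{V_\tau}\omega^\tau=-\gamma$ defines log vector fields $V_\tau$ with $\|V_\tau\|_1\le C\eta$. By Moser's argument, their time-one flow $\phi$ satisfies $\phi^*\omega'=\omega_\epsilon$. Hence $\pi'=(\psi\circ\phi)_*\pi_\epsilon$. For small $\eta$, we have $\psi\circ\phi\in\mathcal D$.
\end{proof}

\begin{proof}[Proof of part (c)]
If $\mathcal D$ is small, each $\varphi\in\mathcal D$ equals $\exp(V)$ for a $C^1$-small vector field $V$, and the maps $\exp(\tau V)$, $\tau\in[0,1]$, are diffeomorphisms. Suppose that $\varphi_*\pi_\epsilon=\pi_{\epsilon'}$. Then $\varphi$ preserves $Z$. Since it moves tangent planes only slightly, it preserves each local branch. The branches are totally geodesic, so $V$ is tangent to them. Thus $\exp(\tau V)$ is an isotopy generated by log vector fields. By Cartan's formula it acts trivially on $H^2_Z(M)$. Hence $[\omega_\epsilon]=[\omega_{\epsilon'}]$, and $\epsilon=\epsilon'$.
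\end{proof}

For part (d) and for the examples we need an explicit way to move the singular locus.

\begin{lemma}\label{ranktwo}
On a symplectic manifold, let $v$ be a function and $\Theta$ a closed one-form, and put $E=\pi^\sharp\Theta$. Wherever $1+v$ and $1+v+E(v)$ are nonzero, the form $\omega+\dlog(1+v)\wedge\Theta$ is symplectic. Its inverse, and the Pfaffian of the inverse, are
\[\pi+\frac{\pi^\sharp(dv)\wedge E}{1+v+E(v)}\qquad\text{and}\qquad\frac{1+v}{1+v+E(v)}\,P(\pi).\]
\end{lemma}

\begin{proof}
For one-forms $a$ and $b$, we have $(\omega+a\wedge b)^n=(1-\pi(a,b))\,\omega^n$, and the inverse of $\omega+a\wedge b$ is $\pi+\pi^\sharp a\wedge\pi^\sharp b/(1-\pi(a,b))$. Take $a=\dlog(1+v)$ and $b=\Theta$.
\end{proof}

If $1+v+E(v)$ has no zeros, then $\{1+v\ne0\}$ is dense. So any smooth extension of this bivector to the closure of its domain is Poisson.

\begin{proof}[Proof of part (d)]
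The condition $c>0$ orders the two branches along $S$. So, in a small tubular neighborhood $U$ of $S$, they form embedded hypersurfaces $Z_1$ and $Z_2$ with $Z_1\cap Z_2=S$.

\smallskip
\textit{Step 1. The data.}
Along $Z_i$, choose a transverse line bundle that is tangent to all other branches. Applying $\exp$ to it gives a retraction onto $Z_i$ that preserves the other branches. Let $\Theta_i$ be the pullback of $\theta_i$ by this retraction. It is a closed log one-form on $U$ that equals $\theta_i$ along $Z_i$. Therefore $E_i:=\pi^\sharp\Theta_i$ has the local form $x_i(\p_i+\text{a log vector field})$.

The closed form $(\Theta_2-\Theta_1)/c$ has residue $-1$ along $Z_1$ and $Z_2$, and residues $m_j-1\ge0$ along the other branches. So the equation
\[dv=v\,(\Theta_2-\Theta_1)/c\]
has local solutions $e^f(x_1x_2)^{-1}\prod_{j\geq3}x_j^{m_j-1}$. For each of them, $vF_0|_S$ solves (\ref{flat}). Since $U$ retracts onto $S$, there is a solution $v$ on all of $U$ with $vF_0|_S=g_S$. Note that $x_1x_2v$ is smooth.

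\smallskip
\textit{Step 2. The path.}
Choose functions $\chi_i$ on $U$, equal to $1$ near $Z_i$, whose supports have compact intersection. (A cut-off smoothing of crossings, for generalized complex four-manifolds, appears in \cite{CKW}.) Define
\[\omega^t:=\omega+t\,\frac{d(\chi_1\chi_2v)\wedge\Theta_1+c\,d\chi_1\wedge d(\chi_2v)}{1+t\chi_1\chi_2v}.\]
This form is closed wherever it is defined, and it equals $\omega$ outside a compact subset of $U$. We claim that for small $t$ its inverse extends to a bivector $\pi^t$ that is smooth in all variables, including $t$. By compactness, this can be checked locally.

Away from $Z_1\cup Z_2$ the function $v$ is smooth, so $\omega^t$ is a small perturbation of $\omega$ among log forms. Near $Z_i$, with $\bar v:=\chi_1\chi_2v$, we have
\[\omega^t=\omega+\dlog(1+t\bar v)\wedge\Theta_i .\]
For $i=2$ this uses $\Theta_2=\Theta_1+c\dlog v$. By Lemma \ref{ranktwo}, it suffices to show that $\pi^\sharp(d\bar v)\wedge E_i$ and $\bar v+E_i(\bar v)$ are smooth.

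Near a point of $Z_i\setminus S$, the function $x_i\bar v$ is smooth, and both claims follow from the local form of $E_i$. Near $S$ we have $\bar v=v$, and we may take $i=1$. Then
\[\pi^\sharp(dv)\wedge E_1=\frac vc\,E_2\wedge E_1,\qquad v+E_1(v)=v\Big(1+\frac{\Theta_2(E_1)}c\Big).\]
The first expression is smooth because $E_i$ is divisible by $x_i$. The function $\Theta_2(E_1)=-\Theta_1(E_2)$ equals $-c$ on $Z_1\cup Z_2$. So the bracket is divisible by $x_1x_2$, and the second expression is smooth too. This proves the claim, and $\pi^t$ is Poisson by density.

\smallskip
\textit{Step 3. The Pfaffian.}
By Lemma \ref{ranktwo}, $P(\pi^t)$ is a nonvanishing multiple of $x_1x_2+th$ near $S\cap B_S$, where $h=x_1x_2v$ has no zeros. At a non-transverse zero we would have $x_1=-t\p_2h$ and $x_2=-t\p_1h$, hence $th+t^2\p_1h\,\p_2h=0$. This is impossible for small $t\neq0$. On the rest of $B_S$, transversality persists. So $\pi^t$ smooths $S$.

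The same lemma gives
\begin{equation}\label{variation}
\frac d{dt}\Big|_{t=0}P(\pi^t)=\bar vF_0+(\text{a smooth function})\cdot F_0 .
\end{equation}
This restricts to $g_S$ on $S$. It vanishes on the other strata, because $vF_0$ is divisible by $x_j$ for $j\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Proposition \ref{cohomology} shows that (i) and (iii) are equivalent, and part (b) shows that (i) implies (ii). If $\mathcal D$ is small and $\varphi\in\mathcal D$, then $P(\varphi_*\pi_\epsilon)$ has a non-transverse zero in each ball $B_S$. So (ii) implies (i) by part (d).
\end{proof}

\section{Examples}

\begin{example}
On a product of compact log symplectic manifolds with smooth singular loci, all biresidues vanish. Hence no stratum is smoothable, and the nearby Poisson structures are parameterized by $H^2_Z(M)$. On a surface, by contrast, every crossing is smoothable.

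On the torus $T^{2n}$, take an invertible skew matrix $(a_{ij})$ and
\[\omega=\sum_{i<j}a_{ij}\frac{dt_i}{\sin t_i}\wedge\frac{dt_j}{\sin t_j}.\]
Consider a stratum on which $t_i$ and $t_j$ are constant, with $a_{ij}\neq0$. Its two exponents in the direction $t_l$ are $1\pm(a_{jl}\pm a_{il})/a_{ij}$, where the inner sign depends only on the stratum. Both are positive integers only if both equal $1$. So there is no smoothable stratum unless, for some $i,j$ with $a_{ij}\ne0$, the rows $i$ and $j$ agree up to sign outside the columns $i$ and $j$. For $n\geq2$, a generic matrix gives no smoothable strata.
\end{example}

\begin{example}\label{C1}
We show that $r=1$ fails already for smooth $Z$. On $S^2$, with height $z\in[-1,1]$ and angle $\phi\in\R/\mathbb Z$, let $\omega=\dlog z\wedge d\phi$. Following \cite{MOT}, take $\mu_1=dz\wedge d\phi$ and $\mu_2=\dlog f\wedge d\phi$. Here $f(z)$ is even, is positive for $z\ne0$, equals $|z|$ near $0$, and equals $1$ near $\pm1$.

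At the poles, $\omega_\epsilon$ is $(1\pm\epsilon_1)\,\omega$, so nondegeneracy forces $|\epsilon_1|<1$. The regularized volume of $\omega_\epsilon$, that is, the principal value of its integral, is $2\epsilon_1$. Up to sign it is a diffeomorphism invariant \cite{Radko}.

For small $b>0$, choose $\chi:[-1,1]\to[0,1]$ supported in $(0,3/4)$ and equal to $1$ on $[b,1/2]$, with $|z\chi'|$ bounded independently of $b$. The Poisson structure $(1+a\chi(z))\pi$, $a>0$, is within $O(a)$ of $\pi$ in the $C^1$-norm, uniformly in $b$. Its regularized volume is
\[-\int_0^1\frac{a\chi}{1+a\chi}\frac{dz}z\le-\frac a{1+a}\log\frac1{2b},\]
which is less than $-2$ for small $b$. So it is not isomorphic to any $\pi_\epsilon$. Thus the $C^1$-topology in \cite[Theorem 1(b)]{MOT} has to be replaced by a finer one.
\end{example}

\begin{example}[Proof of Theorem \ref{sharp}(b)]
Let $\Sigma$ be a closed surface of genus $7$ with a symplectic structure $\pi_\Sigma$. Let $\pi_0$ be the standard symplectic structure on the unit sphere in $\R^3$. On $M=S^2\times\Sigma$ consider
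\[\pi^t=(x_1x_2x_3-t)\,\pi_0+\pi_\Sigma,\qquad\pi=\pi^0 .\]
The singular locus of $\pi$ consists of three copies of $S^1\times\Sigma$ and has six strata. By (\ref{betti}) and Proposition \ref{cohomology},
\[\dim H^2_\pi(M)\le(2+3\cdot15+6)+6=59 .\]
For small $t\ne0$, the singular locus $Z_t$ of $\pi^t$ is smooth and consists of \emph{four} copies of $S^1\times\Sigma$, so $b_1(Z_t)=60$. Add to $(\pi^t)^{-1}$ small closed log forms with prescribed residues, as in \cite{MOT}. This shows that, in any neighborhood of $\pi$, the class of the residue takes all values in an open subset of $H^1(Z_t;\R)\cong\R^{60}$.

Now let $w_s$ be a smooth family of bivectors with at most $59$ parameters. Write $P(w_s)=f_s\nu$ for a global frame $\nu$. The form $f_sw_s^{-1}$ extends to a smooth two-form $\Omega_s$. The parameters for which $0$ is a regular value of $f_s$ form an open set. Cover it by countably many balls, over each of which the hypersurfaces $\{f_s=0\}$ form a trivial family. On these hypersurfaces consider the one-forms $\iota_{V_s}\Omega_s$, where $V_s=\nabla f_s/|\nabla f_s|^2$. When $w_s$ is Poisson, this one-form is the residue of $w_s^{-1}$.

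Over a ball for which $\{f_s=0\}\cong Z_t$, integrating this form along $60$ loops that form a basis of the first homology gives a smooth map to $\R^{60}$. Its image has measure zero. Diffeomorphisms act on the periods through the countable group $GL(60,\mathbb Z)$. So the family realizes only a null set of residue classes, and it misses Poisson structures arbitrarily close to $\pi$.
\end{example}

\begin{example}[Proof of Theorem \ref{sharp}(a)]
We construct two strata, neither of which is smoothable, such that smoothing each one removes the obstruction to smoothing the other. Assume $r\ge3$. Fix an odd integer $q$, prime to $3$, with $m:=q/3\ge r+3$. Write $z^{[\mu]}:=z|z|^{\mu-1}$.

\smallskip
\textit{Step 1. The log symplectic structure.}
Let $(y,\phi)$ be the angles on $T^2$, and put $Y=\sin(y/2)/\cos^{3q}(y/2)$. Then $\dlog Y$ is a nowhere vanishing log form on the circle, with residue $1$ at $Y=0$ and residue $-3q$ at $Y=\infty$. The vector field $\p_Y$ is smooth.

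On $S^2\subset\R^3$ put $u_1=x_1/x_3$ and $u_2=x_2/x_3$. Let $\varrho(x_3)>0$ equal $m$ near the north pole, $1$ near the south pole, and $2q$ near the equator. Let $f=u_1u_2f_0(x_3)$, where $f_0>0$ equals $1$ near the poles and $x_3^{-2q}$ near the equator. Define
\[\vartheta=d\phi+\dlog u_1-m\dlog u_2,\qquad\omega=\varrho\,\dlog u_1\wedge\dlog u_2+\dlog(fY)\wedge\vartheta .\]
Since $\omega^2=2\varrho\,\dlog u_1\wedge\dlog u_2\wedge\dlog Y\wedge d\phi$, this form is log symplectic. Its singular locus is simple, with components $x_1=0$, $x_2=0$, $x_3=0$, $Y=0$ and $Y=\infty$.

Near the north pole, put $(x,z,\mu)=(u_1,u_2,m)$. Near the south pole, put $(x,z,\mu)=(u_2,u_1,1/m)$, and rescale both $\omega$ and $\phi$ by $-1/m$. In both cases $\omega$ becomes the form $\omega_0$, where
\[\omega_b:=\dlog x\wedge d\phi+\dlog T\wedge(d\phi+\dlog x-\mu\dlog z),\qquad T:=zY+b .\]

On the five components, $\theta_i(\p_\phi)$ takes the values $1$, $1$, $-2-2q$, $1$ and $-3q$. If a stratum with $c\neq0$ lies on two components with different values, then (\ref{flat}) has nontrivial monodromy along the $\phi$-circles. The other strata lie on two of $x_1=0$, $x_2=0$ and $Y=0$. Each of them appears near one of the poles as $\{x=Y=0\}$ or $\{x=z=0\}$. By (\ref{exponents}), its exponent there is $\mu$ or $-\mu$, which is not an integer. So no stratum is smoothable.

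\smallskip
\textit{Step 2. A deformation that is not smooth near the poles.}
We have $\pi^\sharp\vartheta=Y\p_Y$. So for a function $H$ on $S^2$, Lemma \ref{ranktwo} shows that $\omega+\dlog(1+H/Y)\wedge\vartheta$ has the inverse
\[\pi_H=\pi+\pi^\sharp(dH-H\dlog Y)\wedge\p_Y .\]

On the circle $x_1=0$, let $h_1$ be a solution of $\dlog h_1=\varrho\dlog u_2$ that is odd in $x_2$ and does not change sign across the equator. Extend it as a function of the angle of $(x_2,x_3)$. Up to constant factors, $h_1$ equals $u_2^{[m]}$ near the north pole, $u_2^{2q}$ near the equator, and $u_2$ near the south pole. Define $h_2$ near the circle $x_2=0$ in the same way, using $\dlog h_2=(\varrho/m)\dlog u_1$. In the same three regions it equals $u_1$, $u_1^6$ and $u_1^{[1/m]}$, up to constant factors. Put $H_i=\chi_ih_i/f$, where the cut-off $\chi_i$ equals $1$ near $\{x_i=0\}$ and is supported close to it.

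The function $x_1H_1$ is smooth except along $u_2=0$ near the north pole. The function $x_2H_2$ is smooth except along $u_1=0$ near the south pole. By the choice of $h_i$,
\[\theta_1=\vartheta+\dlog(H_1/Y)\ \text{ on }x_1=0,\qquad\theta_2=\vartheta-m\dlog(H_2/Y)\ \text{ on }x_2=0 .\]
Applying $\pi^\sharp$, we see that $\pi^\sharp\dlog(H_i/Y)\wedge\p_Y$ is divisible by $x_i$. So the pole of $H_i$ along $x_i=0$ does not produce a pole in $\pi_{H_i}$.

Let $H=a_1H_1+a_2H_2$. We choose the cut-offs so that, on a box $|x|,|z|<\delta$ around each pole,
\[H=\frac bz+a\,\chi(x)\frac{z^{[\mu]}}{xz},\]
where $\chi$ has compact support in $(-\delta,\delta)$ and equals $1$ near $0$. Up to nonzero constant factors, $(a,b)$ is $(a_1,a_2)$ in the north and $(a_2,a_1)$ in the south. Outside the boxes, $\pi_H$ is smooth and depends affinely on $(a_1,a_2)$.

\smallskip
\textit{Step 3. Regularization.}
On a box, $\pi_H^{-1}$ is the case $G=z^{[\mu]}$ of the form
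\[\omega_b+\dlog(1+a\chi v)\wedge\Theta,\qquad v=\frac{G(z,y)}{xT},\qquad\Theta=d\phi+\dlog x-\dlog G .\]
With $V=z\p_z-Y\p_Y$, the inverse of $\omega_b$ is the smooth bivector
\[\pi^b=\p_\phi\wedge x\p_x+\mu^{-1}(\p_\phi-x\p_x)\wedge V+\mu^{-1}T\,\p_Y\wedge\p_z .\]
Put
\[J=\frac{G-V(G)/\mu}{T},\qquad W=J\,(x\p_x-\p_\phi)+\mu^{-1}\big(\p_zG\,\p_Y-\p_YG\,\p_z\big).\]
The map $(\pi^b)^\sharp$ sends $v\Theta$ to $W/x$, sends $\dlog v+\Theta$ to $x\p_x$, and sends $\dlog x$ to $-\p_\phi-V/\mu$. So Lemma \ref{ranktwo} gives the inverse
\begin{equation}\label{regularized}
\pi^b+a\,\frac{\big(\chi\,\p_x-\chi'\,(\p_\phi+V/\mu)\big)\wedge W}{1+a\chi'J}.
\end{equation}
This is a smooth Poisson structure whenever $G$ and $J$ are smooth and $a\chi'J$ is small. Indeed, it is Poisson where $G\neq0$, and it equals $\pi^b$ on the interior of $\{G=0\}$.

For $b\ne0$, take $\kappa(z)$ compactly supported in $(-\delta,\delta)$ and equal to $1$ near $0$, and put
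\[G=(1-\kappa)\,z^{[\mu]}+\kappa\,(z-bY)\,(z^2+b^2)^{(\mu-1)/2}\,(1+Y^2)^{-(\mu+1)/2}.\]
This function is smooth, also at $Y=\infty$, because $3q(\mu+1)$ is an even integer for both values of $\mu$. On $\{T=0\}$ it equals $z^{[\mu]}$. Since $V$ is tangent to this hypersurface, $G-V(G)/\mu$ vanishes on it.

The functions $G-V(G)/\mu$, $\p_zG$ and $\p_YG$ are all of the form $(z^2+b^2)^{(\mu-3)/2}$ times a smooth function of $(z,b,y)$. As a function of these three variables, $T$ is a submersion, and so is $T/Y$ near $Y=\infty$. Hence $J$ has the same form. So $J$ and $W$ are smooth for $b\ne0$. For $\mu=m\ge r+3$, they are also bounded in $C^r$ uniformly as $b\to0$.

Near the boundary of the box, (\ref{regularized}) coincides with $\pi_H$. Substituting it for $\pi_H$ in both boxes, we obtain a smooth Poisson structure $\pi'$ on $M$.

\smallskip
\textit{Step 4. Conclusion.}
On the northern box and outside the boxes, $\|\pi'-\pi\|_r\le C(|a_1|+|a_2|)$. On the southern box, $\|\pi'-\pi\|_r\le C|a_1|+C(a_1)|a_2|$. Choosing first $a_1\neq0$ and then $a_2\neq0$ small, we make $\pi'$ as $C^r$-close to $\pi$ as we wish.

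The set where the two-jet of $P(\pi_\epsilon)$ vanishes consists of twelve $\phi$-circles. The structure $\pi'$ is $\phi$-invariant and $C^3$-close to $\pi$. So the corresponding set for $\pi'$ lies near these circles. It contains at most one circle near each of them, since the three mixed second derivatives of the Pfaffian are local coordinates transverse to the circle. Near $x=z=Y=0$, the Pfaffian of $\pi'$ is a nonvanishing multiple of $xT+aG$. Its derivatives $\p_x$, $\p_x\p_z$ and $\p_x\p_Y$ are $zY+b$, $Y$ and $z$, which have no common zero. So $\pi'$ has fewer than twelve such circles, and it is not isomorphic to any $\pi_\epsilon$.
\end{example}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{estimate}]
There are finitely many strata, so we may treat them one at a time.

\smallskip
\textit{The case $c=0$.}
Fix a metric on $L$, and use local frames of unit length. In such a frame $Y_\pi=\pi^\sharp(\lambda+df)$ for a smooth function $f$. The form $\lambda+df$ takes the value $1$ on $e_1$, while $\theta_1(e_1)=\theta_2(e_1)=0$. So $Y_\pi$ is nowhere in the span of $e_1$ and $e_2$. For $\sigma$ near $\pi$, the remaining components of $Y_\sigma$ are therefore bounded away from zero. At a maximum of $|g|$ we have $dg=0$, and (\ref{D}) gives
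\[\|g\|_0\le C\|D^S_\sigma g\|^{\log}_0\le C\|D_\sigma^Sg\|_1 .\]

\smallskip
\textit{The case $c\neq0$.}
Cover $S$ by finitely many adapted cubes. Let $A$ bound the coefficients of $\alpha$ in the frames $e_j$, and take $r_0>2n(A+2)$. For $\sigma$ near $\pi$, the bivector $\sigma_S$ is nondegenerate, and
\[D^S_\sigma g=-\sigma_S^\sharp h,\qquad h:=dg-g\alpha_\sigma ,\]
for a locally defined log one-form $\alpha_\sigma$. By (\ref{DS}), $\|\alpha_\sigma-\alpha\|_{r_0}^{\log}\to0$ as $\|\sigma-\pi\|_{r_0+3}\to0$. Moreover, $\|h\|_{r_0}^{\log}\le C\|D^S_\sigma g\|_{r_0+1}$. We claim that
\begin{equation}\label{elliptic}
\|g\|_{r_0}\le C\big(\|h\|^{\log}_{r_0}+\|g\|_{r_0-1}\big).
\end{equation}

Let $\beta$ be a multi-index of order $r_0$. If $\beta$ involves a direction with $e_j=\p_j$, then the bound for $\p^\beta g$ follows by differentiating $\p_jg=\alpha_\sigma(e_j)g+h(e_j)$. Otherwise $\beta_j\ge A+2$ for some $j$ with $e_j=x_j\p_j$. Applying $\p^\beta$ to $x_j\p_jg=\alpha_\sigma(e_j)g+h(e_j)$ gives
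\[x_j\p_j(\p^\beta g)+\big(\beta_j-\alpha_\sigma(e_j)\big)\p^\beta g=\p^\beta h(e_j)+O(\|g\|_{r_0-1}),\]
where $\beta_j-\alpha_\sigma(e_j)\ge1$. At a maximum of $|\p^\beta g|$ on the cube, the first term is zero or has the sign of $\p^\beta g$. This proves (\ref{elliptic}).

Suppose now that the lemma fails. Then there are $\sigma_i\to\pi$ and $g_i$ with $\|g_i\|_{r_0}=1$, for which the right-hand side of the asserted inequality tends to zero. By Arzel\`a--Ascoli, a subsequence of the $g_i$ converges in $C^{r_0-1}$ to a section $g$. By (\ref{elliptic}), $g\neq0$. The limit solves (\ref{flat}) and vanishes at the triple points. If $S$ is smoothable, it also vanishes somewhere on $S\cap2B_S$.

On each orthant of a cube, $g$ is a constant multiple of $e^f\prod_j|x_j|^{m_j}$. Consider a function of one variable that equals $C_\pm|x|^{m_j}$ for $\pm x>0$, is not identically zero, and is of class $C^{r_0-1}$. Since $r_0-1>|m_j|$, the exponent $m_j$ must be a nonnegative integer, and $C_-=(-1)^{m_j}C_+$. Hence on every cube $g$ is a constant multiple of the smooth function $e^f\prod_jx_j^{m_j}$. As $S$ is connected, none of these constants is zero. So $S$ is smoothable and $g$ has no zero on $S\cap2B_S$, a contradiction.
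\end{proof}

\begin{thebibliography}{99}
\bibitem{CKW} G.~R.~Cavalcanti, R.~L.~Klaasse and A.~Witte, \emph{Self-crossing stable generalized complex structures}, arXiv:2004.07559.
\bibitem{Conn} J.~F.~Conn, \emph{Normal forms for smooth Poisson structures}, Ann. of Math. \textbf{121} (1985), 565--593.
\bibitem{CF} M.~Crainic and R.~L.~Fernandes, \emph{Stability of symplectic leaves}, arXiv:0810.4437.
\bibitem{DW} J.-P.~Dufour and A.~Wade, \emph{Stability of higher order singular points of Poisson manifolds and Lie algebroids}, arXiv:math/0501168.
\bibitem{GLPR} M.~Gualtieri, S.~Li, \'A.~Pelayo and T.~Ratiu, \emph{The tropical momentum map: a classification of toric log symplectic manifolds}, arXiv:1407.3300.
\bibitem{GMP} V.~Guillemin, E.~Miranda and A.~R.~Pires, \emph{Symplectic and Poisson geometry on b-manifolds}, Adv. Math. \textbf{264} (2014), 864--896.
\bibitem{Hamilton} R.~S.~Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. \textbf{7} (1982), 65--222.
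\bibitem{Lanius} M.~Lanius, \emph{Poisson cohomology of a class of log symplectic manifolds}, arXiv:1605.03854.
\bibitem{MOT} I.~M\u{a}rcu\c{t} and B.~Osorno Torres, \emph{Deformations of log symplectic structures}, arXiv:1307.3277.
\bibitem{MPS} M.~Matviichuk, B.~Pym and T.~Schedler, \emph{A local Torelli theorem for log symplectic manifolds}, arXiv:2010.08692.
\bibitem{MS} E.~Miranda and G.~Scott, \emph{The geometry of $E$-manifolds}, arXiv:1802.02959.
\bibitem{NT} R.~Nest and B.~Tsygan, \emph{Formal deformations of symplectic manifolds with boundary}, J. Reine Angew. Math. \textbf{481} (1996), 27--54.
\bibitem{Radko} O.~Radko, \emph{A classification of topologically stable Poisson structures on a compact oriented surface}, J. Symplectic Geom. \textbf{1} (2002), 523--542.
\bibitem{Ran} Z.~Ran, \emph{A Bogomolov unobstructedness theorem for log-symplectic manifolds in general position}, arXiv:1705.08366; erratum, J. Inst. Math. Jussieu (2021).
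\end{thebibliography}

\end{document}
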